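\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}

\def\R{\mathbb R}
\def\D{\mathcal D}
\def\Sch{\mathcal S}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A direct proof of the form boundedness criterion]
{A direct proof of the form boundedness criterion\\
for the relativistic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maz'ya and Verbitsky proved that, for a complex-valued distribution $Q$,
the operator $\sqrt{-\Delta}+Q$ is bounded from $W_2^{1/2}(\R^n)$ to
$W_2^{-1/2}(\R^n)$ if and only if multiplication by $(1-\Delta)^{-1/4}Q$
is bounded from $W_2^{1/2}(\R^n)$ to $L_2(\R^n)$. We give a short proof of
this theorem, including the equivalence of norms, for all $n\ge1$. Its main
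step is a Sobolev estimate for the square root of a positive Bessel
potential. The argument uses the product rule for $(1-\Delta)^{1/4}$,
elementary bounds for the Bessel kernel, and the unweighted
Hardy--Littlewood maximal theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the criterion of Maz'ya and Verbitsky
\cite{MV3} for the form boundedness of the relativistic Schr\"odinger
operator $\mathcal H=\sqrt{-\Delta}+Q$. The problem is to describe the
distributions $Q$ on $\R^n$ for which
\begin{equation}\label{E:form}
|\langle Q,|u|^2\rangle|\le C_1\,\|u\|^2_{W_2^{1/2}},
\qquad u\in\D=C_0^\infty(\R^n).
\end{equation}
Here $\|u\|_{W_2^s}=\|(1-\Delta)^{s/2}u\|_{L_2}$. No sign condition is
imposed on $Q$, so \eqref{E:form} may hold because of cancellation.

For nonnegative $Q$, \eqref{E:form} is a classical trace inequality (see
\cite{AH}, \cite{KeS}, \cite{M}, \cite{MV1}, \cite{Ver}). For general $Q$,
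the corresponding problem in $W_2^1$ was solved in \cite{MV2}, and
\eqref{E:form} was then characterized in \cite{MV3}; see also \cite{MSh}.
Cascante and Ortega \cite{CO} proved the analogous criterion in $W_2^s$,
$0<s<1$, for potentials $Q=(1-\Delta)^{s/2}\Phi$ with $\Phi\in L_2$.
Multipliers between homogeneous Sobolev spaces of orders $r$ and $t$ in the
range $|t|<r$, which excludes the present case $t=-r$, are treated in
\cite{LG}.

The main theorem of \cite{MV3} is the following.

\begin{thmI}
Let $n\ge1$, and let $Q\in\D'(\R^n)$ be real- or complex-valued. Then these
three conditions are equivalent.

{\rm(i)} $\mathcal H=\sqrt{-\Delta}+Q$ extends to a bounded operator
$W_2^{1/2}(\R^n)\to W_2^{-1/2}(\R^n)$.

{\rm(ii)} Inequality \eqref{E:form} holds for some $C_1$.

{\rm(iii)} The distribution $\Phi=(1-\Delta)^{-1/4}Q$ belongs to
$L_{2,loc}(\R^n)$, and for some $C_2$
\begin{equation}\label{E:trace}
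\int_{\R^n}|u|^2\,|\Phi|^2\,dx\le C_2\,\|u\|^2_{W_2^{1/2}},\qquad u\in\D.
\end{equation}
The best constants satisfy $c(n)\sqrt{C_2}\le C_1\le4\sqrt{C_2}$, where
$c(n)>0$.
\end{thmI}

It is understood in (iii) that $Q$ is tempered, so that $\Phi$ is defined.
We will check that (ii) implies this. Since the weight in \eqref{E:trace}
is nonnegative, the classical theory turns Theorem I into the explicit
criteria of \cite{MV3}.

\begin{thmII}
Conditions {\rm(i)--(iii)} of Theorem I hold if and only if
$\Phi\in L_{2,loc}(\R^n)$ and the measure $d\mu=|\Phi|^2dx$ has one, and
hence each, of the following properties.

{\rm(a)} For all compact $e\subset\R^n$,
$$
\mu(e)\le C\,\operatorname{cap}(e,W_2^{1/2})
=C\inf\{\|u\|_{W_2^{1/2}}^2:\ u\in\D,\ u\ge1\text{ on }e\}.
$$

{\rm(b)} With $J_{1/2}=(1-\Delta)^{-1/4}$,
$$
J_{1/2}\big[(J_{1/2}\mu)^2\big]\le C\,J_{1/2}\mu<\infty\quad\text{a.e.}
$$

{\rm(c)} For all dyadic cubes $P_0$ of side at most $1$,
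$$
\sum_{P\subseteq P_0,\ P\text{ dyadic}}
\left[\frac{\mu(P)}{|P|^{1-1/(2n)}}\right]^2|P|\le C\,\mu(P_0).
$$
\end{thmII}

The difficult implication in Theorem I is (ii)$\Rightarrow$(iii). In
\cite{MV3} it is obtained by lifting $Q$ to $\R^{n+1}$, applying the
theorem of \cite{MV2} there, and returning by means of a trace theorem for
multipliers. This route also requires two lemmas on fractional derivatives
of multipliers, a weighted Mikhlin theorem, and the calculus of
equilibrium potentials and Muckenhoupt weights from \cite{MV1}. None of
these tools is used below.

Our argument is as follows. Write $J=J_{1/2}$. By duality,
\eqref{E:trace} amounts to a bound for $\langle Q,J(g\,Jf)\rangle$ in terms
of $\|f\|_{L_2}\|g\|_{L_2}$, while \eqref{E:form} bounds $Q$ on squares. So
it suffices to write $J(g\,Jf)$ as a difference of two squares with
controlled norms. We write it as a difference of two positive potentials
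and take their square roots. The norms are controlled by the inequality
\begin{equation}\label{E:key}
\big\|\sqrt{Jh}\,\big\|^2_{W_2^{1/2}}\le C\int_{\R^n}\frac{h^2}{Jh}\,dx,
\qquad h\ge0.
\end{equation}
To prove \eqref{E:key}, we apply the product rule to $v^2=Jh$. This
expresses $(1-\Delta)^{1/4}v$ through $h/v$ and a nonnegative remainder,
and the remainder is bounded pointwise by a maximal function. The same
product rule gives the implication (iii)$\Rightarrow$(ii) in a few lines.

Several ingredients come from earlier work. Powers of potentials serve as
test functions in \cite{MV2}, where they are powers of equilibrium
potentials. The product rule is used for the sufficiency part in
\cite{MV3}, and the pointwise inequality it implies is that of C\'ordoba
and C\'ordoba \cite{CC}. Inequalities of the type $(JF)^2\le C\,J(F\,JF)$
are familiar in the theory of trace inequalities \cite{VW}. The summation
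over scales in Lemma \ref{L:root} is Hedberg's method \cite{Hed}, which is
also used to estimate truncations of potentials (see \cite{AH},
Chapter 3). Inequality \eqref{E:heinz} is a case of the Heinz inequality,
and we include Pedersen's proof \cite{Ped}. What we add is the estimate
\eqref{E:key} and the reduction of Theorem I to it; we have not found
either in the literature.

Theorem I is proved in Sec.~2. The value $1/2$ of the order plays no role
there, so we work with any $s\in(0,1)$. Theorem II is deduced in Sec.~3.

\section{The form boundedness criterion}

Fix $0<s<1$. We write $\|\cdot\|$ for the norm of $L_2(\R^n)$ and $\Sch$
for the Schwartz class. Pairings of distributions with test functions are
bilinear, and constants $C$ depend only on $n$ and $s$. Put
$$
a(\xi)=(1+|\xi|^2)^{s/2},\qquad A=(1-\Delta)^{s/2},\qquad J=A^{-1},
$$
so that $\|u\|_{W_2^s}=\|Au\|$.

We first recall the product rule for $A$. Subtracting the values of
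$\lambda^{s/2}=c_s\int_0^\infty(1-e^{-t\lambda})\,t^{-1-s/2}dt$ at
$\lambda=1+|\xi|^2$ and at $\lambda=1$, we get
\begin{equation}\label{E:symbol}
a(\xi)=1+\int_{\R^n}(1-\cos y\cdot\xi)\,\kappa(y)\,dy,
\end{equation}
where
$$
0<\kappa(y)=c_s\int_0^\infty(4\pi t)^{-n/2}e^{-t-|y|^2/(4t)}\,
\frac{dt}{t^{1+s/2}}\le C\,|y|^{-n-s}.
$$
Hence, for $u\in\Sch$,
\begin{equation}\label{E:A}
Au(x)=u(x)+\int_{\R^n}\big(u(x)-u(x+y)\big)\,\kappa(y)\,dy.
\end{equation}
The integral converges absolutely because $s<1$. Applying \eqref{E:A} to
$u$ and to $|u|^2$ gives
\begin{equation}\label{E:product}
A|u|^2=2\operatorname{Re}(\bar u\,Au)-\Gamma(u),
\end{equation}
where
$$
\Gamma(u)(x)=|u(x)|^2+\int_{\R^n}|u(x+y)-u(x)|^2\,\kappa(y)\,dy\ge0.
$$

The operator $J$ is convolution with the Bessel kernel $G$. This kernel is
positive, radial, smooth off the origin, has integral $1$, and satisfies
\begin{equation}\label{E:G}
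G(z)\asymp|z|^{s-n}\quad(0<|z|\le3),\qquad
|\nabla\log G(z)|\le C\,(1+|z|^{-1})\quad(z\ne0).
\end{equation}
These classical facts follow from $G(z)=c\,|z|^{-\nu}K_\nu(|z|)$, where
$\nu=(n-s)/2>0$, the identity $(r^{-\nu}K_\nu)'=-r^{-\nu}K_{\nu+1}$, and
the asymptotics of the Macdonald function $K_\nu$ at $0$ and $\infty$ (see
\cite{AS}, or \cite{AH}, Sec.~1.2). Integrating the second bound in
\eqref{E:G} along a segment, we obtain
\begin{equation}\label{E:Gdiff}
|G(z+y)-G(z)|\le C\,|y|\,(1+|z|^{-1})\,G(z)
\qquad\text{if }|y|\le\min\{1,|z|/2\}.
\end{equation}

Let $p=1+s/n$. All we need of this exponent is that $1<p<2$ and
$p(n-s)<n$.

\begin{lemma}\label{L:kernel}
For $0<\rho\le1$ and almost every $z\in\R^n$,
\begin{gather}
\Big(\rho^{-n}\int_{|y|\le\rho}|G(z+y)-G(z)|^p\,dy\Big)^{1/p}
\le C\min\Big\{1,\,\rho+\frac{\rho}{|z|}\Big\}\,G(z),\label{E:near}\\
\int_{|y|>1}G(z+y)\,\kappa(y)\,dy\le C\,G(z).\label{E:far}
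\end{gather}
\end{lemma}

\begin{proof}
If $|z|\ge2\rho$, then $\rho+\rho/|z|\le3/2$, and \eqref{E:near} follows
from \eqref{E:Gdiff}. If $|z|<2\rho$, the minimum is at least $1/2$, and
the left-hand side of \eqref{E:near} is at most
$$
C\,G(z)+C\Big(\rho^{-n}\int_{|y|<3\rho}|y|^{(s-n)p}\,dy\Big)^{1/p}
\le C\,G(z)+C\rho^{s-n}\le C\,G(z).
$$

For $|z|\le2$, the integral in \eqref{E:far} is at most
$\sup_{|y|>1}\kappa(y)\le C\,G(z)$. For $|z|>2$ we use the fact that $AG$
vanishes off the origin:
$$
G(z)+\int_{\R^n}\big(G(z)-G(z+y)\big)\,\kappa(y)\,dy=0\quad\text{a.e.}
$$
(Insert \eqref{E:A} into $\int G\,A\varphi\,dz=\varphi(0)=0$, where
$\varphi\in C_0^\infty(\R^n\setminus\{0\})$, and use Fubini's theorem.)
Thus the integral in \eqref{E:far} equals
$$
G(z)\Big(1+\int_{|y|>1}\kappa(y)\,dy\Big)
+\int_{|y|\le1}\big(G(z)-G(z+y)\big)\,\kappa(y)\,dy,
$$
which is at most $C\,G(z)$ by \eqref{E:Gdiff}.
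\end{proof}

The next lemma is the main step.

\begin{lemma}\label{L:root}
Let $h\in\D$ be nonnegative and not identically zero. Then $v=\sqrt{Jh}$
is a positive function in $\Sch$, and
$$
\|Av\|\le C\,\|h/v\|.
$$
\end{lemma}

\begin{proof}
The function $W=Jh=v^2$ is positive and belongs to $\Sch$. By \eqref{E:G},
$G(x-y)\asymp G(x)$ for $y\in\operatorname{supp}h$ and large $|x|$, with
constants depending on $h$. Hence
$|\partial^\alpha W|\le G*|\partial^\alpha h|\le C_{\alpha,h}W$ for large
$|x|$, and then everywhere by compactness. The chain rule gives
$|\partial^\alpha v|\le C'_{\alpha,h}\,v$, so $v\in\Sch$.

Put $\psi=h/v$. Since $A(v^2)=h$, the product rule \eqref{E:product} reads
\begin{equation}\label{E:Av}
2Av=\psi+\Gamma(v)/v.
\end{equation}
Let $q<2$ be the exponent conjugate to $2p$, and let
$\Psi=(M\psi^q)^{1/q}$, where $M$ is the Hardy--Littlewood maximal
operator. We claim that
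\begin{equation}\label{E:claim}
\Gamma(v)\le C\,v\,(v+\Psi).
\end{equation}
This implies the lemma. Indeed, $\|\Psi\|\le C\|\psi\|$ because $M$ is
bounded on $L_{2/q}$, and $\|v\|\le\|\psi\|$ because
$\|v\|^2=\int h=\int\psi v$.

To prove \eqref{E:claim}, fix $x$, and set
$$
\lambda=1+\frac{\Psi(x)}{v(x)},\qquad
\omega(\rho)=\Big(\rho^{-n}\int_{|y|\le\rho}|W(x+y)-W(x)|^p\,dy\Big)^{1/p},
\quad0<\rho\le1.
$$
Since $W(x+y)=\int G(z+y)\,h(x-z)\,dz$, Minkowski's inequality and
\eqref{E:near} give
\begin{equation}\label{E:omega}
\omega(\rho)\le C\int_{\R^n}\min\Big\{1,\,\rho+\frac{\rho}{|z|}\Big\}\,
G(z)\,h(x-z)\,dz.
\end{equation}
In particular $\omega(\rho)\le C\,W(x)$. So the mean of $v^{2p}=W^p$ over
the ball $B_\rho(x)$ is at most $C\,v(x)^{2p}$, and H\"older's inequality
applied to $h=\psi v$ yields
$$
\rho^{-n}\int_{B_\rho(x)}h\,dy\le C\,\Psi(x)\,v(x)\le C\lambda\,W(x),
\qquad0<\rho\le1.
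$$
We return to \eqref{E:omega} with this bound. The region $|z|>1$
contributes at most $C\rho\,W(x)$. By \eqref{E:G}, the annulus
$2^{-j-1}<|z|\le2^{-j}$, $j\ge0$, contributes at most
$C\min\{1,2^j\rho\}\,2^{-js}\lambda\,W(x)$. As $0<s<1$, the sum of all
these terms is at most $C\rho^s\lambda\,W(x)$. Therefore
\begin{equation}\label{E:omega2}
\omega(\rho)\le C\,W(x)\min\{1,\lambda\rho^s\}.
\end{equation}

For $b,c>0$ we have
$$
(\sqrt c-\sqrt b)^2\le\min\{|c-b|,\ |c-b|^2/b\}\le b^{1-p}\,|c-b|^p.
$$
Using this with $b=W(x)$, $c=W(x+y)$, and then \eqref{E:omega2}, we get
\begin{align*}
\int_{|y|\le1}|v(x+y)-v(x)|^2\,\kappa(y)\,dy
&\le C\,W(x)^{1-p}\sum_{j\ge0}2^{js}\,\omega(2^{-j})^p\\
&\le C\,W(x)\sum_{j\ge0}2^{js}\min\{1,\lambda2^{-js}\}^p
\le C\lambda\,W(x).
\end{align*}
In the last step the sum is split at $2^{js}=\lambda$; both parts are
geometric, since $p>1$. Finally, convolving \eqref{E:far} with $h$ gives
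$$
\int_{|y|>1}|v(x+y)-v(x)|^2\,\kappa(y)\,dy
\le\int_{|y|>1}\big(W(x+y)+W(x)\big)\,\kappa(y)\,dy\le C\,W(x).
$$
Thus $\Gamma(v)(x)\le C\lambda\,W(x)$, which is \eqref{E:claim}.
\end{proof}

\begin{lemma}\label{L:squares}
Let $f,g\in\D$ be real-valued, with $\|f\|,\|g\|\le1$. Then there are
positive functions $v_\pm\in\Sch$ such that
$$
2J(g\,Jf)=v_+^2-v_-^2,\qquad\|Av_\pm\|\le C.
$$
\end{lemma}

\begin{proof}
Choose a nonzero $F\in\D$ with $F\ge|f|$, $F\ge|g|$ and $\|F\|^2\le3$. For
instance, take $F=\chi\,(f^2+g^2+\epsilon)^{1/2}$ with a cutoff function
$\chi$ and a small $\epsilon>0$. Put
$$
U=JF,\qquad h_\pm=2FU\pm g\,Jf,\qquad v_\pm=\sqrt{Jh_\pm}.
$$
Then $h_\pm\in\D$, $FU\le h_\pm\le3FU$, and $v_+^2-v_-^2=2J(g\,Jf)$. By
\eqref{E:product}, $A(U^2)\le2FU$. Since $J$ preserves positivity,
$$
U^2\le2J(FU)\le2v_\pm^2.
$$
Hence $h_\pm/v_\pm\le3\sqrt2\,F$, and Lemma \ref{L:root} applies.
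\end{proof}

For $Q\in\D'(\R^n)$ and $\Phi\in L_{2,loc}(\R^n)$, define
$$
[Q]=\sup|\langle Q,|u|^2\rangle|,\qquad
\|\Phi\|_{W_2^s\to L_2}=\sup\|\Phi u\|,
$$
both suprema being taken over $u\in\D$ with $\|Au\|\le1$. By polarization,
\begin{equation}\label{E:polar}
|\langle Q,u\bar w\rangle|\le2\,[Q]\,\|Au\|\,\|Aw\|,\qquad u,w\in\D.
\end{equation}

\begin{theorem}\label{T:main}
Let $0<s<1$ and $Q\in\D'(\R^n)$, $n\ge1$. Then $[Q]<\infty$ if and only if
$Q$ is tempered, $\Phi=JQ\in L_{2,loc}(\R^n)$, and
$\|\Phi\|_{W_2^s\to L_2}<\infty$. In that case
$$
C^{-1}\|\Phi\|_{W_2^s\to L_2}\le[Q]\le4\,\|\Phi\|_{W_2^s\to L_2}.
$$
\end{theorem}

\begin{proof}
We begin with the ``if'' part. Let $N=\|\Phi\|_{W_2^s\to L_2}$. By density
and Fatou's lemma, $\|\Phi Jf\|\le N\|f\|$ for all $f\in L_2$. Let
$\phi=\min\{|\Phi|,L\}$, where $L>0$. The operator $J^{1/2}\phi J^{1/2}$
is bounded and self-adjoint on $L_2$, so its norm equals its spectral
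radius. This is also the spectral radius of $\phi J$, which is at most
$N$. Letting $L\to\infty$, we obtain
\begin{equation}\label{E:heinz}
\int_{\R^n}|\Phi|\,|w|^2\,dx\le N\|A^{1/2}w\|^2,\qquad w\in\D.
\end{equation}
Given $u\in\D$, apply \eqref{E:heinz} to $w=u$ and to $w=u(\cdot+y)-u$.
By Plancherel's theorem and \eqref{E:symbol},
$$
\int_{\R^n}|\Phi|\,\Gamma(u)\,dx
\le N\int_{\R^n}a(\xi)\big(2a(\xi)-1\big)\,|\hat u(\xi)|^2\,d\xi
\le2N\|Au\|^2.
$$
The integrals of $|\Phi|^2$ over unit balls are uniformly bounded, so
$\Phi$ acts on $\Sch$ by integration. Now \eqref{E:product} gives
$$
|\langle Q,|u|^2\rangle|=\Big|\int_{\R^n}\Phi\,A|u|^2\,dx\Big|
\le2\,\|\Phi u\|\,\|Au\|+2N\|Au\|^2\le4N\|Au\|^2.
$$

For the ``only if'' part, suppose $[Q]<\infty$. Let
$\eta=(1+|x|^2)^{-n}$, and let $\chi\in\D$ equal $1$ near the origin. Any
$\varphi\in\D$ is the product of $\varphi/\eta$ and $\eta\,\chi(\cdot/R)$
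for large $R$, and the second factor is bounded in $W_2^1$ uniformly in
$R\ge1$. By \eqref{E:polar}, $|\langle Q,\varphi\rangle|$ is at most a
constant times $\|\varphi/\eta\|_{W_2^1}$. So $Q$ is tempered, and by
density $|\langle Q,|u|^2\rangle|\le[Q]\,\|Au\|^2$ for all $u\in\Sch$.

Put $\Phi=JQ\in\Sch'$. For $f,g$ as in Lemma \ref{L:squares},
$$
|\langle\Phi,g\,Jf\rangle|=|\langle Q,J(g\,Jf)\rangle|
=\tfrac12\,|\langle Q,v_+^2\rangle-\langle Q,v_-^2\rangle|\le C\,[Q].
$$
By bilinearity, $|\langle\Phi,g\,Jf\rangle|\le C\,[Q]\,\|f\|\,\|g\|$ for
all complex-valued $f,g\in\D$. In other words, the distribution
$\Phi\,Jf$ belongs to $L_2$, and
$$
\|\Phi\,Jf\|\le C\,[Q]\,\|f\|,\qquad f\in\D.
$$
If $f\ge0$ is nonzero, then $Jf$ is smooth and positive, so
$\Phi\in L_{2,loc}$. Given $u\in\D$, choose $f_k\in\D$ with $f_k\to Au$ in
$L_2$. A subsequence of $Jf_k$ tends to $u$ a.e., and Fatou's lemma gives
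$\|\Phi u\|\le C\,[Q]\,\|Au\|$.
\end{proof}

\begin{proof}[Proof of Theorem I]
Take $s=1/2$. The operator $\sqrt{-\Delta}$ is bounded from $W_2^{1/2}$ to
$W_2^{-1/2}$, so (i) holds exactly when multiplication by $Q$ is bounded
between these spaces. By \eqref{E:polar}, this is equivalent to (ii). The
equivalence of (ii) and (iii), and the bounds for the constants, are given
by Theorem \ref{T:main}.
\end{proof}

\section{Consequences of the form boundedness criterion}

The passage from Theorem I to Theorem II involves only nonnegative
weights. As in \cite{MV3}, we quote the known characterization of the
trace inequality, which was not used in Sec.~2.

\begin{theorem}\label{T:known}
Let $\mu$ be a nonnegative, locally finite Borel measure on $\R^n$,
$n\ge1$. The inequality
$$
\int_{\R^n}|u|^2\,d\mu\le\mathrm{const}\,\|u\|^2_{W_2^{1/2}},\qquad u\in\D,
$$
is equivalent to each of the properties {\rm(a)}, {\rm(b)}, {\rm(c)}
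listed in Theorem II.
\end{theorem}

For (a), see \cite{M} or \cite{AH}, Chapter 7. For (b), see \cite{MV1},
and for (c), see \cite{KeS} and \cite{Ver}.

\begin{proof}[Proof of Theorem II]
Apply Theorem \ref{T:known} to $d\mu=|\Phi|^2dx$, and use the equivalence
of (i)--(iii) in Theorem I.
\end{proof}

The conditions on $Q$ in Morrey and Lorentz spaces of negative order given
in \cite{MV3}, Sec.~3, are derived there from Theorems I and II and
results on nonnegative weights. They therefore also become independent of
the nonrelativistic criterion of \cite{MV2}.

\end{document}
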